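\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\vd}{\mathbf{d}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ch}{\mathrm{ch}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\title{A Short Proof of the Buryak--Shadrin Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the tautological relations $B^m_{g,\vd}=0$, for $m\geq 2$ and $|\vd|\geq 2g+m-1$, which were conjectured by Buryak and Shadrin. We deduce them from the vanishing of the Chern classes of a vector bundle of rank $2g-2+m$ above its rank. The proof works in the Chow ring and uses neither virtual classes nor double ramification cycles. It gives the reduction theorem of Liu and Wang with its hypothesis removed, and also their theorem in genus one.
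\end{abstract}

\section{Introduction}

Denote by $\Mbar_{g,n}$ the Deligne--Mumford space of stable $n$-pointed curves of genus $g$. A linear relation among its boundary strata, decorated by $\psi$-classes, yields a differential equation for the potential of every cohomological field theory. This paper concerns a family of such relations which Buryak and Shadrin proposed in \cite{BS} to explain the polynomiality of Dubrovin--Zhang hierarchies.

The relations involve classes $B^m_{g,\vd}$ on $\Mbar_{g,n+m}$, indexed by $\vd=(d_1,\ldots,d_n)\in(\mathbb{Z}_{\geq0})^n$ and of codimension $|\vd|=d_1+\cdots+d_n$. Each is a signed sum of $\psi$-decorated rooted trees with leading term $\psi_1^{d_1}\cdots\psi_n^{d_n}$; we recall the definition in Section~\ref{sec:B}. The conjecture is that $B^m_{g,\vd}$ vanishes when $m\geq2$ and $|\vd|\geq 2g+m-1$.

The cases $n=1$ and $g=0$ were settled in \cite{BS}. The main theorem of Liu and Wang \cite[Theorem 1.1]{LW} says that the whole conjecture follows from the cases with $m=2$, $|\vd|=2g+1$ and all $d_i>0$. Its proof combines a push-forward formula, obtained by nested inductions on trees, with an induction on $m$ and two reductions from \cite{BS}. An explicit calculation with strata then gives the conjecture for $g=1$ \cite[Theorem 1.2]{LW}. The general case was established later, in two stages. Blot, Lewa\'nski and Shadrin \cite{BLS1}, building on \cite{BS,BLRS,BLS2}, used trees with level structures to reduce it to a ``master relation'' involving double ramification cycles. Blot, Sauvaget and Shadrin \cite{BSS} proved that relation by virtual localization on spaces of relative stable maps to $\mathbb{P}^1$. Our contribution is a direct proof, independent of all these results, of the following

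\begin{thm}\label{thm:main}
Let $g\geq0$, $n\geq1$, $m\geq2$, and let $\vd\in(\mathbb{Z}_{\geq0})^n$ satisfy $|\vd|\geq 2g+m-1$. Then $B^m_{g,\vd}=0$ in the rational Chow ring of $\Mbar_{g,n+m}$, and hence in cohomology.
\end{thm}

\noindent
This is the conclusion of \cite[Theorem 1.1]{LW}, with no hypothesis. Its case $g=1$ is \cite[Theorem 1.2]{LW}.

The idea is that $2g-2+m$ is the degree of the line bundle $K$ of differentials with simple poles allowed at the last $m$ points. For $m\geq2$ such differentials can have nonzero residues, and choosing one with many nonzero residues loses no Chow classes. For suitable line bundles $L$, multiplication by this differential turns the virtual bundle $R\pi_*(L\otimes K)-R\pi_*L$ into a vector bundle of rank $2g-2+m$. Its higher Chern classes vanish, and a one-parameter interpolation converts this vanishing into Theorem~\ref{thm:main}.

Several ingredients are borrowed. The generating series of the classes $B^m_{g,\vd}$ is from \cite{BS}, and relations are phrased as polynomiality in a variable $u$ in \cite{BSS}. Obtaining relations from the rank of a bundle goes back to Mumford \cite{M} and Faber \cite{F}. Our use of residues is a variant of the usual proof that $\lambda_g$ vanishes on the locus of curves with a nonseparating node. Complexes given by multiplication by a $1$-form are familiar from generic vanishing theory \cite{GL}. The twist defining $L$ is the one used to extend Abel--Jacobi maps to curves of compact type, as in \cite{GZ}.

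Section~\ref{sec:prelim} fixes notation and computes the generating series. Section~\ref{sec:chern} constructs the vector bundle and extracts a relation from its Chern classes. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

We work over $\mathbb{C}$, with rational Chow groups of Deligne--Mumford stacks \cite{V,K}. Let $g\geq0$ and $n,m\geq1$ with $2g-2+n+m>0$, and put $\Mbar=\Mbar_{g,n+m}$. The markings $U_1,\ldots,U_n$ are called {\it regular} and the markings $V_1,\ldots,V_m$ are called {\it frozen}. We write $\psi_i$ for $\psi_{U_i}$.

\subsection{Rooted trees and tautological classes}

A {\it tail} of a curve in $\Mbar$ is a side of a separating node which contains no frozen point. Such a node is a {\it tail node}. The {\it type} of a tail is the pair $e=(g_e,I_e)$ formed by its genus and the set of indices of its regular points. Let $\cE$ be the set of all types of tails with $I_e\neq\emptyset$. Two tails of a curve are nested or disjoint. By stability, a curve therefore has at most one tail of each type $e\in\cE$. The curves having one form a smooth divisor $D_e\subset\Mbar$.

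By a {\it rooted tree} we mean a stable tree of genus $g$ with legs $U_i$ and $V_j$ in which all frozen legs are attached to one vertex, the root. A vertex or leg is {\it above} an edge if that edge separates it from the root. For an edge $e$, we denote its lower half edge also by $e$ and its upper half edge by $e^*$. For a vertex $v$ of genus $g_v$, let $H_v$ be its set of half edges and put $\chi_v=2g_v-2+|H_v|$. Let $H_v^+\subset H_v$ consist of the regular legs and the lower half edges. The vertex carrying $U_i$ is $v(i)$.

Let $\cT$ be the set of rooted trees with a regular leg above every edge. We identify an edge with the type of the tail which it cuts off. Then $T\in\cT$ is determined by its set of edges $E(T)\subset\cE$. The clutching map $\xi_T$ is an isomorphism onto the transversal intersection of the $D_e$ with $e\in E(T)$, and all other intersections of the $D_e$ are empty. The normal bundle of $D_e$ has first Chern class
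\[ t_e:=-\psi_e-\psi_{e^*}. \]
Thus, for $S,S'\in\cT$ and polynomials $a,a'$ in their $\psi$-classes,
\begin{equation}\label{eqn:product}
\xi_{S*}(a)\cdot\xi_{S'*}(a')=\xi_{T*}\Big(aa'\prod_{e\in E(S)\cap E(S')}t_e\Big)
\quad\text{if } E(S)\cup E(S')=E(T),
\end{equation}
and the product is zero if there is no such $T$ (see \cite[Appendix A]{GP}).

We use this formula in a form modeled on piecewise polynomials (compare \cite{MPS}). A {\it family} $f$ assigns to each $T\in\cT$ a polynomial $f_T$ in formal variables $\psi_h$, one for each half edge or leg of $T$, such that setting $t_e=0$ in $f_T$ gives $f_{T/e}$. Here $T/e$ is $T$ with the edge $e$ contracted. Substitute $\psi_{e^*}=-\psi_e-t_e$ and sort the monomials of $f_T$ according to which $t_e$ they contain. This gives unique polynomials $a_S$ in the variables of $S$, for $S\in\cT$, such that
\begin{equation}\label{eqn:family}
f_T=\sum_{S:\,E(S)\subset E(T)}a_S\prod_{e\in E(S)}t_e\qquad\text{for all }T\in\cT.
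\end{equation}
The {\it class} of $f$ is $[f]:=\sum_{S\in\cT}\xi_{S*}(a_S)\in A^*(\Mbar)$. For example, $D_e$ is the class of the family equal to $t_e$ on the trees containing $e$ and to $0$ on the others.

For $e\in\cE$, let $\xi_e:\Mbar'\times\Mbar''\to\Mbar$ be the clutching map onto $D_e$, where $\Mbar''$ parametrizes the tail. We regard $e$ as a regular marking for $\Mbar'$, and $e^*$ as the only frozen marking for $\Mbar''$. Cutting at $e$ identifies the trees $T\in\cT$ containing $e$ with the pairs $(T',T'')$ of such trees for $\Mbar'$ and $\Mbar''$.

\begin{lem}\label{lem:family}
{\rm (a)} The map $f\mapsto[f]$ is a ring homomorphism.

{\rm (b)} If $f'$ and $f''$ are families for $\Mbar'$ and $\Mbar''$, then $\xi_{e*}([f']\times[f''])$ is the class of the family equal to $t_ef'_{T'}f''_{T''}$ if $e\in E(T)$ and to $0$ otherwise.
\end{lem}

\noindent{\bf Proof}:
By linearity we may assume that each given family has only one nonzero $a_S$. Then (a) is equation \eqref{eqn:product}, and (b) is the identity $\xi_e\circ(\xi_{S'}\times\xi_{S''})=\xi_S$, where $S$ is glued from $S'$ and $S''$. $\Box$

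\medskip
Our families will also depend on variables $x_1,\ldots,x_n$, $s$ and $u$. Rational functions of $u$ are expanded as Laurent series in $u^{-1}$, and classes are taken coefficient by coefficient. We put $x_{U_i}=x_i$ and $x_e=\sum_{i\in I_e}x_i$.

\subsection{The Buryak--Shadrin classes}\label{sec:B}

Given a rooted tree $T$ and a function $q:E(T)\to\mathbb{Z}_{\geq0}$, form a tree $T_q$ by attaching $q(e)+1$ extra legs to the upper end of each edge $e$. The trees $T_q$ are the nondegenerate balanced trees of \cite{BS,LW}. Let $\rho$ be the map forgetting the extra points. By definition,
\[
B^m_{g,\vd}=\sum_{T,\,q}(-1)^{|E(T)|}\rho_*\,\xi_{T_q*}\Big(\prod_{i=1}^n\psi_i^{d_i}\prod_{e\in E(T)}\psi_e^{q(e)}\Big).
\]
This is the notation of \cite{LW}; in \cite{BS} the class is called $\widetilde{B}^m_{g,\vd}$. The next formula comes from \cite[Section 3]{BS}, and we include a proof.

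\begin{lem}\label{lem:series}
With $x^{\vd}=x_1^{d_1}\cdots x_n^{d_n}$, we have
\[
\sum_{\vd}B^m_{g,\vd}\,x^{\vd}
=\sum_{T\in\cT}\xi_{T*}\Big(\prod_{i=1}^n\frac{1}{1-x_i\psi_i}\prod_{e\in E(T)}\frac{-x_e}{1-x_e\psi_e}\Big).
\]
\end{lem}

\noindent{\bf Proof}:
Fix a rooted tree $T$. Since $T$ is stable, $\rho_*$ can be computed one vertex at a time, and we work down towards the root. Summing over $\vd$ puts $(1-x_i\psi_i)^{-1}$ on each regular leg. Let $v$ be the upper end of an edge $e$, and suppose that $v$ carries $\prod_{h\in H_v^+}(1-x_h\psi_h)^{-1}$. The string equation says that forgetting one extra point multiplies this expression by $\sum_{h\in H_v^+}x_h=x_e$. So the edge $e$, with its sign, contributes
\[ -\sum_{q\geq0}x_e^{q+1}\psi_e^q=\frac{-x_e}{1-x_e\psi_e}, \]
which has the form needed to continue at the next vertex. If $T\notin\cT$, then some $x_e$ is an empty sum, and $T$ contributes zero. $\Box$

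\section{Computing Chern classes}\label{sec:chern}

In this section $m\geq2$ and $r:=2g-2+m$. For a vertex $v$ of $T\in\cT$, put
\[ y_v:=\sum_{e\text{ below }v}x_et_e, \]
the sum being over the edges on the path from the root to $v$. Define
\[
N_T:=\prod_{v}(u+y_v)^{\chi_v}\prod_{i=1}^n\frac{1}{u+y_{v(i)}-x_i\psi_i}.
\]
Setting $t_e=0$ makes $y_v$ equal at the two ends of $e$, and contracting $e$ adds their numbers $\chi_v$. Hence $N$ is a family. Our goal is the following

\begin{prop}\label{prop:N}
The class $[N]$ is a polynomial in $u$.
\end{prop}

Two lemmas are needed. Let $\pi:\cC\to\Mbar$ be the universal curve, and write $U_i$ and $V_j$ also for the divisors of its sections. Put
\[ K:=\omega_\pi(V_1+\cdots+V_m). \]
The total space $\cH$ of the vector bundle $\pi_*K$ parametrizes pairs $(C,\eta)$ with $\eta\in H^0(C,K)$. Let $\Omega\subset\cH$ be the locus where $\eta$ has nonzero residue at $V_1$ and at every node which is not a tail node.

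\begin{lem}\label{lem:residue}
The locus $\Omega$ is open, and the pull-back $A^*(\Mbar)\to A^*(\Omega)$ is injective.
\end{lem}

\noindent{\bf Proof}:
Consider the following finite maps $\xi:X\to\Mbar$:
\begin{itemize}
\item the identity;
\item the clutching map for a nonseparating node;
\item the clutching maps for a separating node with frozen points on both sides.
\end{itemize}
The residue at $V_1$ in the first case, and at one branch of the node in the other cases, is a map of bundles $\mathrm{res}:\xi^*\cH\to\cO_X$. It is surjective on every fiber. Indeed, for distinct smooth points $a,b$ of a connected nodal curve, $\omega(a+b)$ has a section with residues $1$ and $-1$. In the first case we apply this to $V_1$ and $V_2$, and in the second to the two branches of the node. In the third we apply it on each side to the branch of the node and a frozen point, and glue.

So $Z=\ker(\mathrm{res})$ is a vector bundle over $X$. Pull-back to a vector bundle is an isomorphism on Chow groups, so $A_*(Z)$ is spanned by the classes of $Z|_{X'}$ for integral closed $X'\subset X$. But $Z|_{X'}$ is the divisor of the function $\mathrm{res}$ on $\xi^*\cH|_{X'}$. Hence the push-forward $A_*(Z)\to A_*(\cH)$ is zero.

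The complement $\cH\setminus\Omega$ is the union of the images of the finitely many finite maps $Z\to\cH$. It is therefore closed, and every rational cycle on it is a sum of push-forwards from the bundles $Z$. So the first map in the excision sequence
\[ A_*(\cH\setminus\Omega)\longrightarrow A_*(\cH)\longrightarrow A_*(\Omega)\longrightarrow0 \]
is zero, and $A^*(\Mbar)\cong A^*(\cH)\cong A^*(\Omega)$. $\Box$

\medskip
For $e\in\cE$, write $\pi^*D_e=C_e+C_e'$, where $C_e$ is swept out by the tails of type $e$. The divisors $C_e$ and $C_e'$ of the smooth stack $\cC$ meet transversally along the locus of the corresponding node. On a fiber with a tail of type $e$, the bundle $\cO(C_e)$ thus has degree $-1$ on the component at this node inside the tail, and degree $1$ on the other component at this node. It has degree $0$ on all other components of all fibers. For $(x_1,\ldots,x_n)\in\mathbb{Z}^n$, put
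\[
L:=\cO\Big(\sum_{i=1}^nx_iU_i+\sum_{e\in\cE}x_eC_e\Big),\qquad
W:=R\pi_*(L\otimes K)-R\pi_*L .
\]
By Riemann--Roch, $W$ is a virtual bundle of rank $r$ on $\Mbar$.

\begin{lem}\label{lem:bundle}
The pull-back of $W$ to $\Omega$ is the class of a vector bundle. Consequently $c_d(W)=0$ in $A^d(\Mbar)$ for all $d>r$.
\end{lem}

\noindent{\bf Proof}:
Let $(C,\eta)\in\Omega$. Call an irreducible component $Y$ of $C$ {\it null} if $\eta|_Y=0$. A null component $Y$ does not contain $V_1$, and all nodes on it are tail nodes. One of these nodes separates $Y$ from $V_1$, so it cuts off a tail $R\supset Y$. The others cut off tails $R_1,\ldots,R_k$, and $R=Y\cup R_1\cup\cdots\cup R_k$. In particular $Y$ contains no frozen point. Writing $x(\cdot)$ for the sum of the $x_i$ over the regular points of a subcurve, we get
\[ \deg L|_Y=x(Y)+x(R_1)+\cdots+x(R_k)-x(R)=0 . \]

Let $M$ be a line bundle on $C$ of degree $0$ on every null component. We claim that multiplication by $\eta$ is injective on $H^0(C,M)$. Suppose that $\sigma\eta=0$ with $\sigma\neq0$. Then $\sigma$ vanishes on the component containing $V_1$. As $C$ is connected, there is a component $Y$ on which $\sigma$ has a zero without vanishing identically. This $Y$ is null and $\deg M|_Y>0$, a contradiction.

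Apply the claim to $M=L|_C$ and to $M=L^{-1}(-V_1-\cdots-V_m)|_C$. The first case shows that $\eta:H^0(C,L)\to H^0(C,L\otimes K)$ is injective. By Serre duality, the second shows that $\eta:H^1(C,L)\to H^1(C,L\otimes K)$ is surjective. So the complex
\[ L\stackrel{\eta}{\longrightarrow}L\otimes K, \]
placed in degrees $0$ and $1$ on the universal curve over $\Omega$, has hypercohomology only in degree $1$ on every fiber. By cohomology and base change, its derived push-forward to $\Omega$ is a vector bundle placed in degree $1$. The class of this bundle is the pull-back of $W$. Its rank is $r$, so the last assertion follows from Lemma~\ref{lem:residue}. $\Box$

\medskip
\noindent{\bf Proof of Proposition \ref{prop:N}}:
Put $\ell=c_1(L)$ and $\mu=c_1(K)$. The Grothendieck--Riemann--Roch theorem gives
\[ \ch(W)=\pi_*\big(\exp(\ell)\,(\exp(\mu)-1)\,\mathrm{td}(T_\pi)\big). \]
Here $\ell$ is linear in $x=(x_1,\ldots,x_n)$, and $\mu$ and $\mathrm{td}(T_\pi)$ do not depend on $x$. So $\ch_k(W)$ is a polynomial in $x$ of degree at most $k$, whose part of degree $k$ is $\pi_*(\mu\ell^k)/k!$. Since $c(W)=\exp\sum_{k\geq1}(-1)^{k-1}(k-1)!\,\ch_k(W)$, the class $c_d(W)$ is a polynomial in $x$ of degree at most $d$. Its part of degree $d$ is the coefficient of $u^{r-d}$ in
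\begin{equation}\label{eqn:norm}
u^r\exp\sum_{k\geq1}\frac{(-1)^{k-1}}{k\,u^k}\,\pi_*(\mu\ell^k).
\end{equation}
For $d>r$, the polynomial $c_d(W)$ vanishes on $\mathbb{Z}^n$ by Lemma~\ref{lem:bundle}, so all its coefficients vanish. Hence \eqref{eqn:norm} is a polynomial in $u$.

It remains to identify \eqref{eqn:norm} with $[N]$. By Lemma~\ref{lem:family}(a) and the equality $\sum_v\chi_v-n=r$, it suffices to show that for $k\geq1$,
\begin{equation}\label{eqn:powersum}
\pi_*(\mu\ell^k)=\Big[\sum_v\chi_v\,y_v^k\Big]-\sum_{i=1}^n\big[y_{v(i)}-x_i\psi_i\big]^k .
\end{equation}
Let $\nu=\mu+\sum_iU_i$ be the first Chern class of the log dualizing sheaf. The residue trivializes this sheaf along $U_i$ and along $C_e\cap C_e'$, so $\nu U_i=0$ and $\nu C_eC_e'=0$. Therefore
\[ \mu\ell^k=\nu\Big(\sum_{e\in\cE}x_eC_e\Big)^k-\sum_{i=1}^nU_i\,\ell^k . \]
The restriction of $\ell$ to $U_i\cong\Mbar$ is $\sum_{e:\,i\in I_e}x_eD_e-x_i\psi_i=[y_{v(i)}-x_i\psi_i]$. This accounts for the second term of \eqref{eqn:powersum}. For the first term we expand the $k$-th powers. We must show that for $e_1,\ldots,e_k\in\cE$, not necessarily distinct,
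\begin{equation}\label{eqn:monomial}
\pi_*(\nu\,C_{e_1}\cdots C_{e_k})=\Big[t_{e_1}\cdots t_{e_k}\sum_{v\text{ above all }e_j}\chi_v\Big],
\end{equation}
where the family is $0$ on trees missing some $e_j$.

If no tree has a vertex above all the $e_j$, then the $C_{e_j}$ have empty intersection and both sides vanish. Otherwise the corresponding tails are nested, in an order determined by their types. Let $e=e_1$, say, be the smallest. The intersection $C_e\cap C'_{e_j}$ is empty when $e_j\neq e$, and $\nu C_eC_e'=0$. So $\nu C_eC_{e_j}=\nu C_e\,\pi^*D_{e_j}$ for every $j$, and the left side of \eqref{eqn:monomial} equals $\pi_*(\nu C_e)\,D_{e_2}\cdots D_{e_k}$. Finally, $\pi_*(\nu C_e)$ is $D_e$ times the degree of $\nu$ on a tail of type $e$. This degree is $2g_e-1+|I_e|=\sum_{v\text{ above }e}\chi_v$, which proves \eqref{eqn:monomial}. $\Box$

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

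We interpolate between the series of Lemma~\ref{lem:series} and $[N]$. For the definitions we allow any $m\geq1$. For a vertex $v$ of $T\in\cT$, put
\[
\phi_v(u):=u^{\chi_v}\,\frac{u+x_e\psi_{e^*}}{\prod_{h\in H_v^+}(u-x_h\psi_h)},
\]
where $e$ is the edge with upper end $v$; the factor $u+x_e\psi_{e^*}$ is omitted if $v$ is the root. Define
\[ F_T(u,s):=\prod_v\phi_v(u+sy_v). \]
For $m=1$, define also $G_T(u,s):=\big(u+(x_1+\cdots+x_n)\psi_{V_1}\big)F_T(u,s)$.

Let $e$ be an edge with lower end $v$ and upper end $w$. Since $y_w=y_v+x_et_e$, its two half edges contribute to $F_T$ the factor
\begin{equation}\label{eqn:edge}
\frac{u+sy_w+x_e\psi_{e^*}}{u+sy_v-x_e\psi_e}=1+\frac{(s-1)\,x_et_e}{u+sy_v-x_e\psi_e}.
\end{equation}
This equals $1$ when $t_e=0$, so $F$ and $G$ are families for the same reason as $N$. Denote their classes by $F^m_{g,n}(u,s)$ and $G_{g,n}(u,s)$. The factor \eqref{eqn:edge} also equals $1$ when $s=1$, so for $m\geq2$ we have
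\begin{equation}\label{eqn:s=1}
F^m_{g,n}(u,1)=[N].
\end{equation}
At $s=0$ we get
\[
F_T(u,0)=u^{2g-2+m}\prod_{i=1}^n\frac{u}{u-x_i\psi_i}\prod_{e\in E(T)}\Big(1-\frac{x_et_e}{u-x_e\psi_e}\Big).
\]
Expanding the last product puts this in the form \eqref{eqn:family}. Lemma~\ref{lem:series}, with $x_i/u$ in place of $x_i$, then gives
\begin{equation}\label{eqn:s=0}
F^m_{g,n}(u,0)=\sum_{\vd}B^m_{g,\vd}\;x^{\vd}\,u^{2g-2+m-|\vd|}.
\end{equation}
Theorem~\ref{thm:main} is therefore the case $s=0$ of the following

\begin{prop}\label{prop:F}
For all $g\geq0$, $n\geq1$ and $m\geq2$, the class $F^m_{g,n}(u,s)$ is a polynomial in $u$.
\end{prop}

\noindent{\bf Proof}:
Cut $T$ at an edge $e$ with upper end $w$. For a vertex $v$ above $e$, the value of $y_v$ in $T$ is $y_w$ plus its value in $T''$. Hence
\begin{equation}\label{eqn:cut}
F_T(u,s)=F_{T'}(u,s)\;G_{T''}(u+sy_w,s),
\end{equation}
where the new regular leg of $T'$ carries the variable $x_e$. We draw two consequences.

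First, apply the Leibniz rule to the definition of $F_T$, and collect the terms coming from the summand $x_et_e$ of $y_v$ for all $v$ above $e$. This gives
\[
\partial_sF_T=\sum_{e\in E(T)}x_et_e\,F_{T'}(u,s)\,(\partial_uG_{T''})(u+sy_w,s).
\]
On the trees containing $e$, the polynomial $y_w$ agrees with the family of the divisor $\Delta_e:=\sum x_{e'}D_{e'}$, summed over all $e'\in\cE$ with $g_{e'}\geq g_e$ and $I_{e'}\supseteq I_e$. So Taylor's formula and Lemma~\ref{lem:family} give
\begin{equation}\label{eqn:ds}
\partial_sF^m_{g,n}=\sum_{e\in\cE}\sum_{k\geq0}\frac{x_e(s\Delta_e)^k}{k!}\;
\xi_{e*}\Big(F^m_{g-g_e,\,n-|I_e|+1}\times\partial_u^{k+1}G_{g_e,|I_e|}\Big).
\end{equation}

Second, take $m=2$ and $e=(g,\{1,\ldots,n\})$. Then $\Mbar'=\Mbar_{0,3}$, and in \eqref{eqn:cut} we have $F_{T'}=u/(u-x_e\psi_e)$ and $y_w=-x_e(\psi_e+\psi_{e^*})$. The class $\psi_e$ vanishes on $\Mbar_{0,3}$, and $\xi_e$ is a section of the map $p:\Mbar_{g,n+2}\to\Mbar_{g,n+1}$ forgetting $V_2$. Multiplying \eqref{eqn:cut} by $t_e$ and using Lemma~\ref{lem:family}, we obtain
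\begin{equation}\label{eqn:G}
G_{g,n}(u-sx_e\psi_{V_1},s)=p_*\big(D_e\cdot F^2_{g,n}(u,s)\big).
\end{equation}

We now show, by induction on $d\geq0$, that the codimension $d$ part of $F^m_{g,n}$ is a polynomial in $u$ for all $g$, $n$ and $m\geq2$. Assume this in all codimensions less than $d$; for $d=0$ there is nothing to assume. The operation on the right side of \eqref{eqn:G} preserves codimension. The substitution $u\mapsto u+sx_e\psi_{V_1}$ takes polynomials to polynomials and does not lower codimension. So every $G_{g,n}$ is also a polynomial in $u$ in codimensions less than $d$.

Since $\xi_{e*}$ raises codimension by one, \eqref{eqn:ds} now shows that the codimension $d$ part of $\partial_sF^m_{g,n}$ is a polynomial in $u$. Thus, in codimension $d$, the coefficients of the negative powers of $u$ in $F^m_{g,n}$ do not depend on $s$. They vanish at $s=1$ by \eqref{eqn:s=1} and Proposition~\ref{prop:N}, so they vanish for all $s$. $\Box$

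\medskip
By \eqref{eqn:s=0}, it follows that $B^m_{g,\vd}=0$ whenever $|\vd|>2g-2+m$, and Theorem~\ref{thm:main} is proved.

\begin{ex}
Let $g=n=1$ and $m=2$. There is a single divisor $D=D_e$. With $x=x_1$ and $\psi=\psi_1$, the two ends of the interpolation on $\Mbar_{1,3}$ are
\begin{align*}
F^2_{1,1}(u,0)&=u^2+xu(\psi-D)+x^2\psi(\psi-D)+x^3u^{-1}\psi^2(\psi-D),\\
F^2_{1,1}(u,1)&=u^2+xu(\psi+D)+x^2\psi^2+x^3u^{-1}\psi^2(\psi-D).
\end{align*}
Their polynomial parts differ, but their coefficients of $u^{-1}$ agree. The resulting relation is $\psi^3=\psi^2D$, and both sides indeed have degree $1/24$.
\end{ex}

\end{document}
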